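\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\comp}[1]{\mathbf{#1}}
\newcommand{\key}{\kappa}
\newcommand{\kohnert}{\mathfrak{K}}
\newcommand{\Ke}{\mathfrak{e}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Demazure positivity forces the southwest condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Demazure characters, Demazure crystals, Kohnert polynomials}

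\begin{abstract}
  Assaf proved that the Kohnert diagrams of a southwest diagram form a disjoint union of Demazure crystals, so that its Kohnert polynomial is a nonnegative sum of Demazure characters. We prove the converse for every diagram with an empty bottom row: if the Kohnert polynomial is such a sum, then the diagram is southwest. This settles the characterization proposed by Assaf and Searles, which we show is false without the empty row. With no hypothesis on the rows, we determine the largest class of diagrams, closed under deleting columns, whose Kohnert polynomials are Demazure positive. The largest such class carrying Assaf's Demazure crystals is exactly the class of southwest diagrams.
\end{abstract}

\maketitle

%
\section{Introduction}
%
\label{sec:introduction}

A positivity theorem proved under a combinatorial hypothesis leaves open whether the hypothesis belongs to the phenomenon or only to the proof. Failure of one crystal structure does not decide the matter, since another structure, or a numerical coincidence, might still produce positive coefficients. To show that the hypothesis is necessary, one has to detect its failure in the polynomial itself.

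We do this for \emph{Kohnert polynomials}. Assaf and Searles \cite{AS22} attach such a polynomial $\kohnert_D$ to any diagram $D$ of cells in the first quadrant, by letting cells fall according to a rule of Kohnert \cite{Koh91}. Demazure characters and Schubert polynomials are special cases. Assaf and Searles conjectured that $\kohnert_D$ is a nonnegative sum of Demazure characters when $D$ is \emph{southwest}, and in their introduction they propose that this condition characterizes the diagrams with such an expansion. Assaf \cite{Ass22} proved sufficiency by giving the Kohnert diagrams of a southwest diagram the structure of a Demazure crystal. Armon, Assaf, Bowling and Ehrhard \cite{AABE23} then identified these polynomials with characters of flagged Schur modules, linking the result to earlier work of Magyar \cite{Mag98} and of Reiner and Shimozono \cite{RS98}.

Less is known in the other direction. Assaf \cite{Ass22} notes that the crystal operators can leave the set of Kohnert diagrams when $D$ is not southwest. In \cite{AABE23} it is shown that, for $\%$-avoiding diagrams that are not southwest, $\kohnert_D$ differs from the character of the flagged Schur module. Neither statement rules out Demazure positivity. Other work beyond the southwest case concerns different properties: Wang \cite{Wan20} compares the polynomials of right-justified diagrams with Demazure characters monomial by monomial, and Bingham et al.\ \cite{BCH26} classify the multiplicity-free polynomials of northeast diagrams. We know of no earlier general converse.

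Our main result, Theorem~\ref{thm:main}, states that \emph{if the bottom row of $D$ is empty, then $\kohnert_D$ is a nonnegative sum of Demazure characters if and only if $D$ is southwest}. In particular, for the remaining diagrams with empty bottom row, no choice of operators makes the Kohnert diagrams into a Demazure crystal. Translation does not affect the southwest condition, so the theorem tests every diagram: $D$ is southwest exactly when raising it by one row gives a Demazure positive polynomial.

The empty row cannot be dispensed with. We show in Proposition~\ref{prop:padding} that \emph{every} diagram becomes Demazure positive, and even acquires a Demazure crystal, once enough immobile columns are placed to its left. So the proposed characterization is false as literally stated, and no list of forbidden configurations of columns can repair it. We do not give a criterion for an individual diagram whose bottom row is occupied. However, we obtain a complete answer for all diagrams if positivity is required to survive the deletion of columns. By Theorem~\ref{thm:hereditary}, this happens exactly when $D$ is southwest apart from certain columns that neither move nor block a move. By Corollary~\ref{cor:hereditary-crystal}, the same requirement on Assaf's crystal singles out the southwest diagrams themselves.

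The proof of the main theorem has two parts. First, Assaf's theorem, applied to left-justified diagrams with some cells removed, shows that several operations on polynomials preserve Demazure positivity. These operations cut a counterexample down to a southwest diagram with one extra cell in a prescribed position. Second, we introduce a linear operator, the \emph{defect}, which preserves Demazure positivity and annihilates $\kohnert_D$ when $D$ is southwest with empty bottom row. For the reduced counterexample we compute the leading terms of the defect and find that they violate the branching rule for Schur polynomials.

Section~\ref{sec:poly} fixes notation and states the results we quote. In Section~\ref{sec:reductions} we reduce to \emph{critical} diagrams, and in Section~\ref{sec:defect} we compute their defects and prove the main theorem. Section~\ref{sec:arbitrary} treats diagrams with an occupied bottom row and closes with applications to vexillary diagrams and lock polynomials.

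%
\section{Polynomials}
%
\label{sec:poly}

We recall the two families of polynomials to be compared, together with what is known in the southwest case. Throughout, $[k]=\{1,\ldots,k\}$, and $h_k$ and $s_\lambda$ denote complete homogeneous and Schur polynomials, with $h_{-1}=0$.

\subsection{Demazure characters}

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\[ \pi_i f = \frac{x_i f - x_{i+1}\, s_i f}{x_i-x_{i+1}} . \]
The operator $\pi_i$ commutes with multiplication by polynomials symmetric in $x_i,x_{i+1}$.

\begin{definition}[\cite{Dem74}]
  The \newword{Demazure characters} $\key_{\comp{a}}$, indexed by weak compositions $\comp{a}$, are determined by $\key_{\comp{a}}=x^{\comp{a}}$ for $\comp{a}$ weakly decreasing, and by $\pi_i\key_{\comp{a}}=\key_{s_i\comp{a}}$ whenever $a_i\geq a_{i+1}$.
\end{definition}

We refer to \cite{RS95} for their basic properties. Trailing zeros of $\comp{a}$ do not affect $\key_{\comp{a}}$, and the $\key_{\comp{a}}$ with $\comp{a}$ of length $n$ form a basis of $\Z[x_1,\ldots,x_n]$. A polynomial is \newword{Demazure positive} if its coefficients in this basis are nonnegative; this includes the zero polynomial. Since $\pi_i\key_{\comp{a}}=\key_{\comp{a}}$ when $a_i<a_{i+1}$, each $\pi_i$ preserves Demazure positivity.

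Let $\Omega_m$ be the product of the $\pi_i$ along a reduced word for the longest permutation of $[m]$. Then $\Omega_m\pi_i=\Omega_m$ for $i<m$, and $\Omega_m\key_{\comp{a}}=s_{\sort(\comp{a})}(x_1,\ldots,x_m)$ for $\comp{a}$ of length $m$, where $\sort(\comp{a})$ is the decreasing rearrangement of $\comp{a}$. We need the following form of the branching rule.

\begin{lemma}
  Let $\comp{b}$ have length $m$, let $\nu=\sort(\comp{b})$, and let $d\geq0$. Then
  \[ \Omega_m\key_{(\comp{b},d)} = \sum_{\rho} x_{m+1}^{\,d-|\rho/\nu|}\, s_\rho(x_1,\ldots,x_m), \]
  summed over partitions $\rho$ with at most $m$ parts such that $\rho/\nu$ is a horizontal strip in the first $d$ columns.
  \label{lem:branching}
\end{lemma}

\begin{proof}
  The left side is unchanged by rearranging $\comp{b}$. Let $j$ be the number of parts of $\comp{b}$ that are at least $d$, and take $\comp{b}=(\nu_1,\ldots,\nu_j,\nu_m,\ldots,\nu_{j+1})$. Then
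  \[ \key_{(\comp{b},d)} = x_1^{\nu_1}\cdots x_j^{\nu_j}\, s_{(d,\nu_{j+1},\ldots,\nu_m)}(x_{j+1},\ldots,x_{m+1}). \]
  Expanding the last factor in powers of $x_{m+1}$ gives one term $s_\sigma(x_{j+1},\ldots,x_m)$ for each $\sigma$ with $d\geq\sigma_1\geq\nu_{j+1}\geq\cdots\geq\sigma_{m-j}\geq\nu_m$. Applying $\Omega_m$ produces $s_\rho$ with $\rho=(\nu_1,\ldots,\nu_j,\sigma)$, and these are the partitions in the statement.
\end{proof}

\subsection{Kohnert polynomials}

A \newword{diagram} is a finite set of cells $(c,r)$, where the column $c$ and the row $r$ are positive integers and row $1$ is at the bottom. We write $D_c$ for the set of rows occupied in column $c$, and we display a diagram by listing these sets. Thus $3|23$ consists of the cells $(1,3),(2,2),(2,3)$. The weight $\wt(D)$ lists the number of cells in each row.

\begin{definition}[\cite{Koh91,AS22}]
  A \newword{Kohnert move} takes the rightmost cell of some row to the highest empty position below it in its column, provided there is one. The set of diagrams reachable from $D$ by zero or more moves is $\KD(D)$, and the \newword{Kohnert polynomial} of $D$ is $\kohnert_D=\sum_{T\in\KD(D)}x^{\wt(T)}$.
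\end{definition}

\begin{theorem}[\cite{Koh91}]
  If $\D(\comp{a})$ is the left-justified diagram of weight $\comp{a}$, then $\kohnert_{\D(\comp{a})}=\key_{\comp{a}}$.
  \label{thm:kohnert}
\end{theorem}

\begin{definition}
  An \newword{obstruction} in $D$ is a pair of cells $(c_1,r_2),(c_2,r_1)\in D$ with $c_1<c_2$, $r_1<r_2$ and $(c_1,r_1)\notin D$. We call these its upper and lower cells, respectively. Following \cite{AS22}, a diagram with no obstruction is \newword{southwest}.
\end{definition}

Left-justified diagrams are southwest. The condition is preserved by deleting rows or columns, by inserting empty rows, and by deleting the leftmost cell of the highest occupied row.

For example, neither $2|1$ nor its translate $3|2$ is southwest, and
\begin{equation}
  \kohnert_{2|1}=\key_{(1,1)}+\key_{(2,0)}, \qquad
  \kohnert_{3|2}=\key_{(0,1,1)}+\key_{(0,2,0)}-\key_{(1,1,0)} .
  \label{e:small}
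\end{equation}

\subsection{Kohnert crystals}

Assaf \cite{Ass22} defines raising operators on diagrams as follows. Ignore the columns having cells in both rows $i$ and $i+1$. Read the other cells of these two rows from left to right, and pair them as brackets, with row $i$ opening and row $i+1$ closing. Then $\Ke_i$ lowers the rightmost unpaired cell of row $i+1$ to row $i$, and gives $0$ if there is no such cell. We say $D$ \newword{carries a Demazure crystal} if $\KD(D)\cup\{0\}$ is closed under these operators and each connected component of $\KD(D)$ is isomorphic, preserving weights, to a Demazure crystal. The character of a Demazure crystal is a Demazure character \cite{Kas93}.

\begin{theorem}[{\cite[Theorem~5.3.4]{Ass22}}]
  Every southwest diagram $D$ carries a Demazure crystal. In particular, $\kohnert_D$ is Demazure positive.
  \label{thm:assaf}
\end{theorem}

We also use one case of Magyar's recurrence, which Armon, Assaf, Bowling and Ehrhard established for Kohnert polynomials.

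\begin{theorem}[\cite{AABE23}]
  If $D$ is southwest and row $i$ of $D$ is empty, then $\kohnert_D=\pi_i\kohnert_{s_iD}$, where $s_iD$ is obtained by exchanging rows $i$ and $i+1$.
  \label{thm:recurrence}
\end{theorem}

%
\section{Reductions}
%
\label{sec:reductions}

We match three ways of shrinking a diagram with operations on polynomials, and use them to constrain a smallest counterexample to the main theorem.

\subsection{Deleting cells}

We begin with an invariant of Kohnert moves. Related inequalities for northeast diagrams appear in \cite{BCH26}.

\begin{lemma}
  Let $c<c'$ be nonempty columns of $D$. If $\max D_c\geq\max D_{c'}$, then $\max T_c\geq\max T_{c'}$ for every $T\in\KD(D)$.
  \label{lem:tops}
\end{lemma}

\begin{proof}
  A move never raises the maximum of a column. It lowers the maximum only when the highest cell moves, and then by exactly one. The highest cell of column $c$ cannot move while the two maxima are equal.
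\end{proof}

Let $D^{\dn}$ be the result of deleting row $1$ of $D$ and shifting all other cells down one row. For $f\in\Z[x_1,\ldots,x_n]$, put
\[ \tau_n f=\frac{f-f|_{x_n=0}}{x_n} . \]

\begin{lemma}
  Let $D$ be a diagram with no cell above row $n$.
  \begin{enumerate}[label=(\roman*)]
  \item If $z$ is the leftmost cell in row $n$, then the diagrams in $\KD(D)$ with a cell in row $n$ are the $T\cup\{z\}$ with $T\in\KD(D-z)$. Hence $\tau_n\kohnert_D=\kohnert_{D-z}$.
  \item The map $T\mapsto T^\dn$ is a bijection from the diagrams in $\KD(D)$ with the same first row as $D$ to $\KD(D^\dn)$. Hence the lowest power of $x_1$ in $\kohnert_D$ is $x_1^{\wt(D)_1}$, with coefficient $\kohnert_{D^\dn}(x_2,x_3,\ldots)$.
  \end{enumerate}
  \label{lem:delete}
\end{lemma}

\begin{proof}
  Cells leave row $n$ from right to left and none enters it. So row $n$ is occupied exactly as long as $z$ has not moved, and during that time $z$ has no effect on the other moves. This proves (i). For (ii), no cell leaves row $1$, and the moves that do not land in row $1$ are precisely the moves of $D^\dn$.
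\end{proof}

The highest power of $x_1$ requires a hypothesis.

\begin{definition}
  A diagram $D$ is \newword{droppable} if, for all nonempty columns $c<c'$, column $c'$ has at most one cell in rows weakly below $\min D_c$. For any $D$, let $D^\flat$ be the result of deleting the lowest cell of each nonempty column and shifting all other cells down one row.
\end{definition}

\begin{lemma}
  Let $D$ be droppable with $m$ nonempty columns. Then $T\mapsto T^\dn$ is a bijection from the diagrams in $\KD(D)$ with $m$ cells in row $1$ to $\KD(D^\flat)$. Hence the highest power of $x_1$ in $\kohnert_D$ is $x_1^m$, with coefficient $\kohnert_{D^\flat}(x_2,x_3,\ldots)$.
  \label{lem:drop}
\end{lemma}

\begin{proof}
  Bring the lowest cell of each column down to row $1$, treating the columns from right to left. Since $D$ is droppable, all of these moves are legal. By Lemma~\ref{lem:delete}(ii) applied to the resulting diagram, the image of the map contains $\KD(D^\flat)$.

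  When $T$ has $m$ cells in row $1$, we have $T^\dn=T^\flat$. It therefore remains to show that a Kohnert move on a diagram $S$ either fixes $S^\flat$ or acts on it by a Kohnert move. Suppose the move takes a cell from row $u$ to row $v$. If its column has a cell below row $v$, then the lowest cell is not involved and the same move is available in $S^\flat$. Otherwise the lowest occupied row of the column changes from $v+1$ to $v$. The remaining cells are then unchanged if $u=v+1$. If $u>v+1$, they change by taking the cell in row $u$ to row $v+1$, which is a Kohnert move once the lowest cells are deleted.
\end{proof}

\begin{lemma}
  If $D$ is southwest, then $D$ is droppable, $D^\flat$ is southwest, and $\KD(D)$ contains the bottom-justified diagram with the same column lengths as $D$.
  \label{lem:justify}
\end{lemma}

\begin{proof}
  If column $c'>c$ has two cells weakly below $\min D_c$, then the lower one forms an obstruction with the lowest cell of column $c$. So $D$ is droppable. Next suppose $(c,u)$ and $(c',v)$, with $c<c'$ and $v<u$, are cells of $D$ that are not lowest in their columns. Then $D_c$ contains both $v$ and $\min D_{c'}<v$, so $(c,v)$ is not lowest in its column either. Thus $D^\flat$ is southwest. The last claim follows from Lemma~\ref{lem:drop} by induction.
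\end{proof}

\subsection{Positive operations}

Applying these lemmas to left-justified diagrams gives statements about all Demazure positive polynomials.

\begin{proposition}
  Let $f=\sum_{\comp{a}}c_{\comp{a}}\key_{\comp{a}}\in\Z[x_1,\ldots,x_n]$ be nonzero and Demazure positive.
  \begin{enumerate}[label=(\alph*)]
  \item The polynomial $\tau_nf$ is Demazure positive.
  \item If $f$ has degree at most $d$ in $x_n$, then its coefficient of $x_n^d$ is $\sum_{\comp{b}}c_{(\comp{b},d)}\key_{\comp{b}}$.
  \item The coefficients of the lowest and highest powers of $x_1$ in $f$ are Demazure positive in $x_2,\ldots,x_n$.
  \item For any monomial of $f$ and any $j$ of its exponents, there is a monomial $x^\mu$ of $f$ for which $\mu_1+\cdots+\mu_j$ is at least the sum of those exponents.
  \end{enumerate}
  \label{prop:operations}
\end{proposition}

\begin{proof}
  The monomials of the $\key_{\comp{a}}$ do not cancel in $f$, so it suffices to consider $f=\key_{\comp{a}}=\kohnert_{\D(\comp{a})}$. By Lemmas~\ref{lem:delete}, \ref{lem:drop} and \ref{lem:justify}, the polynomials in (a) and (c) are zero or are Kohnert polynomials of southwest diagrams, so Theorem~\ref{thm:assaf} applies. Repeated use of Lemma~\ref{lem:delete}(i) shows that $\key_{(\comp{b},d)}$ has degree $d$ in $x_n$ with leading coefficient $\key_{\comp{b}}$, which gives (b). For (d), a column of length $\ell$ has at most $\min(\ell,j)$ cells in any $j$ rows, and the bottom-justified diagram attains all of these bounds in rows $1,\ldots,j$.
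\end{proof}

\subsection{Critical diagrams}

We now describe the shape of a smallest counterexample; see Fig.~\ref{fig:critical}.

\begin{definition}
  Let $z=(c,n)$ be the leftmost cell in the highest occupied row of $D$. We say $D$ is \newword{critical} if there are a row $r$ with $2\leq r<n$ and a column $q>c$ such that
  \begin{enumerate}[label=(C\arabic*)]
  \item $D-z$ is southwest, row $1$ is empty, and rows $2,\ldots,r-1$ are nonempty;
  \item $z$ is the only cell in columns $c,\ldots,q-1$ that lies weakly above row $r$;
  \item $(q,r)\in D$, and every cell weakly right of column $q$ lies in row $r$ or row $n$.
  \end{enumerate}
  \label{def:critical}
\end{definition}

\begin{figure}[ht]
  \[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{r|c|c|c|c|}
    \multicolumn{1}{r}{} & \multicolumn{1}{c}{1,\ldots,c-1} & \multicolumn{1}{c}{c} & \multicolumn{1}{c}{c+1,\ldots,q-1} & \multicolumn{1}{c}{q,q+1,\ldots} \\ \cline{2-5}
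    n              &   & z &   & Z \\ \cline{2-5}
    r+1,\ldots,n-1 & * &   &   &   \\ \cline{2-5}
    r              & Q &   &   & Z \\ \cline{2-5}
    2,\ldots,r-1   & Y & Y & Y &   \\ \cline{2-5}
    1              &   &   &   &   \\ \cline{2-5}
  \end{array}
  \]
  \caption{\label{fig:critical}The regions of a critical diagram. Blank regions contain no cells.}
\end{figure}

\begin{theorem}
  Suppose there is a diagram with empty first row that is not southwest and has a Demazure positive Kohnert polynomial. Then any such diagram $D$ with the smallest sum of row indices is critical.
  \label{thm:critical}
\end{theorem}

\begin{proof}
  Let $z=(c,n)$ be the leftmost cell in the highest occupied row. By Lemma~\ref{lem:delete}(i), Proposition~\ref{prop:operations}(a) and minimality, $D-z$ is southwest. So $z$ is the upper cell of every obstruction in $D$. Let $r$ be the highest row containing the lower cell of an obstruction. Column $c$ has no cell in rows $r,\ldots,n-1$, since $D-z$ is southwest. By the choice of $r$, there is then no cell right of column $c$ in rows $r+1,\ldots,n-1$.

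  If some row $j$ with $2\leq j<r$ were empty, we could delete rows $1,\ldots,j-1$ and obtain a smaller counterexample, by Lemma~\ref{lem:delete}(ii) and Proposition~\ref{prop:operations}(c). This proves (C1).

  We claim that \emph{if $z$ is alone in its column, then every column to its right has at most one cell}. Suppose instead that $D_c=\{n\}$ and the longest column right of $c$ has $k\geq2$ cells, and note $k<n$. Put $M=\sum_i\min(|D_i|,k-1)$. By Lemma~\ref{lem:tops}, the cell $z$ never falls below row $k$, so every diagram in $\KD(D)$ has at most $M-1$ cells in rows $1,\ldots,k-1$. On the other hand, by Lemma~\ref{lem:justify} applied to $(D-z)^\dn$, we can leave $z$ in place and bring every other column of length $\ell$ to rows $2,\ldots,\ell+1$. Now move each cell of row $k+1$ other than $z$, from right to left; each jumps to row $1$. At this point no cell right of column $c$ lies above row $k$, so $z$ can be lowered to row $k$. The resulting diagram has $M$ cells in rows $2,\ldots,k$. This contradicts Proposition~\ref{prop:operations}(d) and proves the claim.

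  If $D$ were not droppable, then the lowest cell of some column would be the upper cell of an obstruction whose lower cell lies in a column of length at least two. That upper cell must be $z$, contrary to the claim. So $D$ is droppable, and $\kohnert_{D^\flat}$ is Demazure positive by Lemma~\ref{lem:drop} and Proposition~\ref{prop:operations}(c). Each cell in row $2$ of $D$ is lowest in its column, so row $1$ of $D^\flat$ is empty. By minimality, $D^\flat$ is southwest.

  Let $q>c$ be the first column right of $c$ with a cell in row $r$. If column $q$ had a cell below row $r$, then by the claim $z$ would not be lowest in its column, and $z$ and $(q,r)$ would give an obstruction in $D^\flat$. So $(q,r)$ is lowest in its column. Now a cell below row $r$ and right of column $q$ would form an obstruction with $(q,r)$ in $D-z$. So would a cell in row $n$ strictly between columns $c$ and $q$. This proves (C2) and (C3).
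\end{proof}

%
\section{The defect}
%
\label{sec:defect}

We introduce an operator that isolates the Demazure characters $\key_{\comp{a}}$ with $a_1>0$, and use it to show that no critical diagram is Demazure positive.

\subsection{Definition and positivity}

For $f\in\Z[x_1,\ldots,x_n]$, write $f^0=f(0,x_1,\ldots,x_{n-1})$.

\begin{definition}
  For $n\geq 2$, the \newword{defect} of $f\in\Z[x_1,\ldots,x_n]$ is
  \[ \Theta_nf=f|_{x_n=0}-\pi_1\pi_2\cdots\pi_{n-2}\,f^0\ \in\ \Z[x_1,\ldots,x_{n-1}]. \]
\end{definition}

For example, $\Theta_3\kohnert_{3|2}=-x_1x_2$ and $\Theta_3\kohnert_{3|23}=x_1x_2^2$. Neither is Demazure positive, although the second has a positive coefficient.

\begin{proposition}
  The operator $\Theta_n$ preserves Demazure positivity. If $D$ is southwest and lies in rows $2,\ldots,n$, then $\Theta_n\kohnert_D=0$.
  \label{prop:defect}
\end{proposition}

\begin{proof}
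  For $g\in\Z[x_1,\ldots,x_{n-1}]$ we have $(\pi_{n-1}g)|_{x_n=0}=g$, so for $j<n$,
  \begin{equation}
    (\pi_j\cdots\pi_{n-1}\,g)|_{x_n=0}=\pi_j\cdots\pi_{n-2}\,g .
    \label{e:restrict}
  \end{equation}
  Let $\comp{a}$ have length $n$. If $a_j=0$ and $\comp{b}$ is obtained by removing this part, then $\key_{\comp{a}}=\pi_j\cdots\pi_{n-1}\key_{\comp{b}}$, so $\key_{\comp{a}}|_{x_n=0}$ is a Demazure character. If $\comp{a}$ has no zero part, then $x_1\cdots x_n$ divides $\key_{\comp{a}}$ and the restriction vanishes. By Lemma~\ref{lem:delete}(ii), $\key_{\comp{a}}^0$ is $\key_{(a_2,\ldots,a_n)}$ if $a_1=0$, and is $0$ otherwise. Hence $\Theta_n\key_{\comp{a}}=0$ if $a_1=0$, and $\Theta_n\key_{\comp{a}}=\key_{\comp{a}}|_{x_n=0}$ if $a_1>0$. This proves the first statement.

  For the second, Theorem~\ref{thm:recurrence} gives $\kohnert_D=\pi_1\cdots\pi_{n-1}\kohnert_{D^\dn}$, and $\kohnert_D^0=\kohnert_{D^\dn}$. Now apply \eqref{e:restrict}.
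\end{proof}

\subsection{The top two rows}

For the rest of this section, $n\geq3$ and we abbreviate
\[ x=x_{n-2},\qquad y=x_{n-1},\qquad X=(x_1,\ldots,x_{n-2}),\qquad \pi'=\pi_1\cdots\pi_{n-3}. \]
The products $y^ih_k(y,x_n)$ form a basis of $\Z[y,x_n]$, so each $f\in\Z[x_1,\ldots,x_n]$ has a unique expansion
\begin{equation}
  f=\sum_{i,k\geq0}y^i\,h_k(y,x_n)\,F_{i,k}(X).
  \label{e:expansion}
\end{equation}
The \newword{level} of $f$ is the largest $i$ for which some $F_{i,k}$ is nonzero. Note that $F_{i,k}^0$ is a polynomial in $x_1,\ldots,x_{n-3}$.

\begin{lemma}
  If $f$ is given by \eqref{e:expansion} and $\Theta_n\tau_nf=0$, then
  \begin{equation}
    \Theta_nf=\sum_iy^iF_{i,0}-\pi'\sum_{i,k}x^k\,h_i(x,y)\,F_{i,k}^0 .
    \label{e:master}
  \end{equation}
  In particular, the terms of \eqref{e:expansion} with a given $i$ contribute to $\Theta_nf$ only in $y$-degrees at most $i$.
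  \label{lem:master}
\end{lemma}

\begin{proof}
  Since $\pi_{n-2}x^i=h_i(x,y)$, the definition gives
  \[ \Theta_n\big(y^ih_k(y,x_n)F\big)=y^{i+k}F-\pi'\big(h_i(x,y)\,h_k(x,y)\,F^0\big). \]
  We also have $\tau_nh_k(y,x_n)=h_{k-1}(y,x_n)$ and $h_k(x,y)-y\,h_{k-1}(x,y)=x^k$. Computing $\Theta_nf-y\,\Theta_n\tau_nf$ term by term gives \eqref{e:master}.
\end{proof}

The expansion \eqref{e:expansion} has a combinatorial meaning. Fix a column $c$. Call a diagram $U$ with no cell above row $n$ \newword{split} if its cells in row $n-1$ lie strictly left of column $c$ and its cells in row $n$ lie weakly right of column $c$. Suppose these rows have $i$ and $k$ cells, respectively. The \newword{packet} of $U$ consists of the $k+1$ diagrams obtained by lowering the rightmost $j$ cells of row $n$ to row $n-1$, for $0\leq j\leq k$. Any member of the packet determines $U$, so distinct packets are disjoint. The generating polynomial of the packet is $y^ih_k(y,x_n)$ times a monomial in $X$.

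\begin{lemma}
  Let $S$ be split with $a$ cells in row $n-1$. Then $\KD(S)$ is a union of packets, and $\kohnert_S$ has level $a$. Moreover, in the expansion \eqref{e:expansion} of $\kohnert_S$,
  \[ \sum_kx_{n-1}^kF_{a,k}=\kohnert_{S^\circ}, \]
  where $S^\circ$ is obtained from $S$ by deleting row $n-1$ and shifting row $n$ down one row.
  \label{lem:packets}
\end{lemma}

\begin{proof}
  Call the cells in row $n$ of $S$ \emph{high}. The first move of a high cell takes it to row $n-1$, and no cell in the top two rows is ever jumped over. High cells leave row $n$ from right to left. When a high cell leaves row $n-1$, those to its right have already left row $n$, so they must have left row $n-1$ as well.

  Consider a sequence of moves from $S$ to $T$. By the above, the high cells still in the top two rows of $T$ are the leftmost $k$ of them, for some $k$, and those in row $n$ lie left of those in row $n-1$. Omit the moves of these $k$ cells from the sequence. The other moves remain legal, because the $k$ cells now stay in row $n$, to the left of every cell that leaves that row. We arrive at a split diagram $U\in\KD(S)$ whose packet contains $T$. Conversely, the packet of a split diagram $U$ lies in $\KD(U)$. Thus $\KD(S)$ is a union of packets. No cell enters row $n-1$ to the left of column $c$, so the level is $a$.

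  The $F_{a,k}$ enumerate the split $U\in\KD(S)$ in which the $a$ original cells of row $n-1$ have not moved. In a sequence of moves leading to such a $U$, erase these $a$ cells and identify rows $n-1$ and $n$. Moves from row $n$ become trivial, and by the first paragraph all other moves become Kohnert moves starting from $S^\circ$. So $U^\circ\in\KD(S^\circ)$. Conversely, any sequence of moves from $S^\circ$ can be imitated from $S$, using two moves for each move out of the top row. Hence $U\mapsto U^\circ$ is a bijection onto $\KD(S^\circ)$.
\end{proof}

This allows us to remove the rows of a critical diagram that lie between $r$ and $n$.

\begin{lemma}
  Let $D$ be critical with $r<n-1$. Then $D^\circ$ is critical, and if $\Theta_n\kohnert_D$ is Demazure positive, then so is $\Theta_{n-1}\kohnert_{D^\circ}$.
  \label{lem:middle}
\end{lemma}

\begin{proof}
  By (C2) and (C3), $D$ is split with respect to the column $c$ of $z$. Conditions (C1)--(C3) pass directly to $D^\circ$. We have $\tau_n\kohnert_D=\kohnert_{D-z}$, whose defect vanishes by Proposition~\ref{prop:defect}, so Lemma~\ref{lem:master} applies. Let $a$ be the number of cells in row $n-1$. By Lemma~\ref{lem:packets}, $\Theta_n\kohnert_D$ has $y$-degree at most $a$, and its coefficient of $y^a$ is
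  \[ F_{a,0}-\pi'\sum_kx^kF_{a,k}^0=\Theta_{n-1}\kohnert_{D^\circ}. \]
  Now apply Proposition~\ref{prop:operations}(b).
\end{proof}

\subsection{Adjacent rows}

Suppose now that $D$ is critical with $r=n-1$. As in Fig.~\ref{fig:critical}, write
\[ D-z=Y\sqcup Q\sqcup Z, \]
where $Y$ consists of the cells below row $r$, $Q$ of the cells in row $r$ left of column $c$, and $Z$ of the cells weakly right of column $q$. Both $Y$ and $Z$ are southwest. Let $\beta=|Q|$. Let $\alpha\geq1$ be the number of cells of $Z$ in row $n-1$, let $p\leq\alpha$ be the number of columns of $Z$ with two cells, and let $t$ be the number of columns of $Z$ whose only cell is in row $n$. These last $t$ columns lie right of all other nonempty columns of $Z$.

\begin{lemma}
  Modulo terms of $y$-degree at most $\beta$, we have
  \begin{equation}
    \Theta_n\kohnert_D\equiv y^\beta\,\pi'\big(x\,\kohnert_{Y^\dn}\big)\,\Big(h_{\alpha+t+1}(X,y)\,h_{p-1}(X)-h_\alpha(X,y)\,h_{p+t}(X)\Big).
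    \label{e:adjacent}
  \end{equation}
  \label{lem:adjacent}
\end{lemma}

\begin{proof}
  We first compute $\kohnert_Z$. Translated to rows $1$ and $2$, the diagram $Z$ has Kohnert polynomial $\sum_{j=0}^tx_1^{\alpha+j}x_2^{p+t-j}$. By Theorem~\ref{thm:recurrence}, raising the upper row to row $n$ applies $\pi_{n-1}\cdots\pi_2$. This replaces $x_2^B$ with
  \[ h_B(x_2,\ldots,x_n)=h_B(x_1,\ldots,x_n)-x_1h_{B-1}(x_1,\ldots,x_n), \]
  and the sum telescopes to $x_1^\alpha h_{p+t}(x_1,\ldots,x_n)-x_1^{\alpha+t+1}h_{p-1}(x_1,\ldots,x_n)$. Raising the lower row to row $n-1$ applies $\pi_{n-2}\cdots\pi_1$, and we obtain a case of the flagged Jacobi--Trudi formula \cite{Wac85},
  \begin{equation}
    \kohnert_Z=h_\alpha(X,y)\,h_{p+t}(X,y,x_n)-h_{\alpha+t+1}(X,y)\,h_{p-1}(X,y,x_n).
    \label{e:Z}
  \end{equation}

  Next let $g=\kohnert_{D-z}$. The diagrams in $\KD(D-z)$ in which no cell of $Q$ has moved are the unions $T\sqcup Q\sqcup T'$ with $T\in\KD(Y)$ and $T'\in\KD(Z)$. Indeed, $Y$ and $Z$ occupy different columns, so a sequence of moves restricts to each of them. Conversely, $Y$ lies below and left of $Z$, so we may perform any moves on $Y$ followed by any moves on $Z$. If a cell of $Q$ does move, then just after the first such move the diagram is split with $\beta-1$ cells in row $n-1$. By Lemma~\ref{lem:packets}, the diagrams arising in this way form a union of packets, each of level less than $\beta$. Thus
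  \begin{equation}
    g=y^\beta\,\kohnert_Y\,\kohnert_Z+(\text{terms of level less than }\beta).
    \label{e:g}
  \end{equation}

  Now sort the diagrams $T\in\KD(D)$ by the highest cell in column $c$. Those with this cell in row $n$ contribute $x_ng$. If it is in row $n-1$, then $z$ has moved exactly once, and omitting that move shows that $T$ is a diagram of $\KD(D-z)$ with empty row $n$, together with the cell $(c,n-1)$. Every such diagram occurs, so these contribute $y\,g|_{x_n=0}$. If it is lower still, then by Lemma~\ref{lem:tops} all cells of $T$ in the top two rows belong to $Q$. Hence
  \begin{equation}
    \kohnert_D=x_n\,g+y\,g|_{x_n=0}+(\text{terms of level at most }\beta).
    \label{e:f}
  \end{equation}
  The operation $g\mapsto x_ng+y\,g|_{x_n=0}$ replaces $h_k(y,x_n)$ with $h_{k+1}(y,x_n)$ in \eqref{e:expansion}, and so preserves levels.

  Since $\Theta_ng=0$, Lemma~\ref{lem:master} applies to $\kohnert_D$, and we may discard the error terms in \eqref{e:g} and \eqref{e:f}. By \eqref{e:Z}, what remains of $g$ is a difference of two products $y^\beta\kohnert_Y\,h_A(X,y)\,h_B(X,y,x_n)$. Such a product contributes
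  \[ \sum_{i,k}y^{\beta+i}\,h_{k+1}(y,x_n)\,\kohnert_Y\,h_{A-i}(X)\,h_{B-k}(X) \]
  to $\kohnert_D$. Writing $X'=(x_1,\ldots,x_{n-3})$, its contribution to \eqref{e:master} is
  \[ -\pi'\Big(\kohnert_{Y^\dn}\sum_{k=0}^Bx^{k+1}h_{B-k}(X')\,\sum_{i=0}^Ah_{\beta+i}(x,y)\,h_{A-i}(X')\Big). \]
  The first sum is $x\,h_B(X)$. The second is $y^\beta h_A(X,y)$ plus terms of $y$-degree less than $\beta$. Factors symmetric in $X$ commute with $\pi'$, and \eqref{e:adjacent} follows.
\end{proof}

\begin{theorem}
  If $D$ is critical with highest row $n$, then $\Theta_n\kohnert_D$ is not Demazure positive.
  \label{thm:negative}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:middle}, we may assume $r=n-1$. Put $m=n-2$. All symmetric polynomials below are in the $m$ variables $X$.

  Let $S=\Omega_m(x\,\kohnert_{Y^\dn})$. For $\comp{b}$ of length $m-1$, we have $\Omega_m(x\,\key_{\comp{b}})=\Omega_m\big(x^{(\sort(\comp{b}),1)}\big)$. This equals $s_{(\sort(\comp{b}),1)}$ if $\comp{b}$ has no zero part. Otherwise it vanishes, because $\pi_{m-1}x_m=0$. By Theorem~\ref{thm:assaf}, $\kohnert_{Y^\dn}$ is Demazure positive. Its expansion includes $\key_{\wt(Y^\dn)}$, as one sees by taking leading coefficients in $x_{m-1},\ldots,x_1$ with Lemma~\ref{lem:delete}(i) and Proposition~\ref{prop:operations}(b). By (C1), all $m-1$ parts of $\wt(Y^\dn)$ are positive. Therefore
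  \begin{equation}
    S\text{ is a nonempty sum of Schur polynomials }s_\lambda,\text{ each with }\lambda_m=1 .
    \label{e:S}
  \end{equation}

  Let $d=\beta+\alpha+t+1$ and $G=\Omega_m\Theta_n\kohnert_D$. By Lemma~\ref{lem:adjacent}, $\Theta_n\kohnert_D$ has $y$-degree at most $d$. Since $d-t-1>\beta$, the same lemma gives the two coefficients
  \begin{equation}
    [y^d]\,G=S\,h_{p-1},\qquad [y^{d-t-1}]\,G=S\,h_{p-1}\,h_{t+1}-S\,h_{p+t}.
    \label{e:coefficients}
  \end{equation}

  Among the partitions occurring in $S$, choose $\lambda$ with the fewest cells right of column $d$. Add one cell to each of the columns $2,\ldots,p+t+1$ of $\lambda$. By \eqref{e:S}, the result is a partition $\rho$ with $m$ parts. Since $p+t+1\leq d$, it agrees with $\lambda$ right of column $d$. By the Pieri rule, $s_\rho$ has positive coefficient in $S\,h_{p+t}$, so \eqref{e:coefficients} gives
  \begin{equation}
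    [y^{d-t-1}s_\rho]\,G<[s_\rho]\,S\,h_{p-1}\,h_{t+1}.
    \label{e:strict}
  \end{equation}

  Suppose, for a contradiction, that $\Theta_n\kohnert_D$ is Demazure positive. Write $S\,h_{p-1}=\sum_\nu c_\nu s_\nu$. By Proposition~\ref{prop:operations}(b) and \eqref{e:coefficients}, the characters $\key_{(\comp{b},d)}$ with $\sort(\comp{b})=\nu$ occur in $\Theta_n\kohnert_D$ with total multiplicity $c_\nu$. By Lemma~\ref{lem:branching}, every Demazure character contributes nonnegatively to the left side of \eqref{e:strict}, and
  \[ [y^{d-t-1}s_\rho]\,G\geq\sum_\nu c_\nu, \]
  summed over those $\nu$ for which $\rho/\nu$ is a horizontal strip of size $t+1$ in the first $d$ columns. If $c_\nu>0$, then $\nu$ contains a partition occurring in $S$, so it has at least as many cells right of column $d$ as $\rho$ does. If in addition $\nu\subseteq\rho$, then $\rho/\nu$ automatically lies in the first $d$ columns. By the Pieri rule, the sum is therefore the whole coefficient of $s_\rho$ in $S\,h_{p-1}\,h_{t+1}$. This contradicts \eqref{e:strict}.
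\end{proof}

We can now prove the converse of Theorem~\ref{thm:assaf}.

\begin{theorem}
  For a diagram $D$ whose first row is empty, the following are equivalent:
  \begin{enumerate}
  \item $D$ is southwest;
  \item $D$ carries a Demazure crystal;
  \item $\kohnert_D$ is Demazure positive.
  \end{enumerate}
  \label{thm:main}
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:assaf} gives (1)$\Rightarrow$(2), and taking characters gives (2)$\Rightarrow$(3). If (3)$\Rightarrow$(1) fails, then by Theorem~\ref{thm:critical} some critical diagram has a Demazure positive Kohnert polynomial. Its defect is Demazure positive by Proposition~\ref{prop:defect}, contradicting Theorem~\ref{thm:negative}.
\end{proof}

\begin{corollary}
  Let $D$ be any diagram.
  \begin{enumerate}
  \item For each $k\geq1$, raising $D$ by $k$ rows gives a Demazure positive Kohnert polynomial if and only if $D$ is southwest.
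  \item If $\kohnert_D$ is Demazure positive, then no obstruction of $D$ lies entirely above an empty row.
  \end{enumerate}
  \label{cor:shift}
\end{corollary}

\begin{proof}
  The first statement is immediate. For the second, delete the rows below the empty row using Lemma~\ref{lem:delete}(ii) and Proposition~\ref{prop:operations}(c), and apply Theorem~\ref{thm:main}.
\end{proof}

%
\section{Arbitrary diagrams}
%
\label{sec:arbitrary}

By \eqref{e:small}, a single cell in row $1$ is enough to invalidate Theorem~\ref{thm:main}. We show how far the failure extends, and then give characterizations that need no hypothesis on the rows.

\subsection{Padding}

A column of the form $[k]$ never moves, and placing it at the far left multiplies the Kohnert polynomial by $x_1\cdots x_k$. Such columns can conceal any obstruction.

\begin{proposition}
  Every diagram $D$ can be obtained by deleting columns from a diagram $E$ that carries a Demazure crystal, and so has a Demazure positive Kohnert polynomial.
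  \label{prop:padding}
\end{proposition}

\begin{proof}
  Suppose $D$ has $m$ nonempty columns and no cell above row $n$. Form $E$ by placing $m$ copies of $[k]$, for each $k<n$, to the left of $D$. Let $T\in\KD(E)$ and $i<n$. The copies of $[i]$ supply $m$ opening brackets in row $i$, and these precede all closing brackets in row $i+1$, of which there are at most $m$. So $\Ke_i(T)=0$ and $\wt(T)_i\geq\wt(T)_{i+1}$. Thus each $T$ is by itself a connected component of partition weight, which is a Demazure crystal with one element.
\end{proof}

\subsection{Hereditary positivity}

Proposition~\ref{prop:padding} suggests asking for positivity that does not depend on the help of other columns. A \newword{column subdiagram} of $D$ is a diagram obtained by deleting some of its columns.

\begin{definition}
  An obstruction $(c_1,r_2),(c_2,r_1)$ of $D$ is \newword{idle} if $D_{c_2}=[r_1]$ and $D_{c_1}\supseteq[r_1-1]$.
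\end{definition}

For example, the obstructions of $2|1$ and $13|12$ are idle, while those of $13|2$ and $2|13$ are not. The last two diagrams have the same Kohnert polynomial, which is the smallest member of the following family.

\begin{lemma}
  Let $A\subseteq\{2,\ldots,n-1\}$ be nonempty, regarded as a diagram with one column. Then $f=x_1(x_2+\cdots+x_n)\,\kohnert_A$ is not Demazure positive.
  \label{lem:product}
\end{lemma}

\begin{proof}
  Let $j=|A|$ and $A'=A\setminus\{\min A\}$. Write $\epsilon_i$ for the $i$th unit vector and $\epsilon_A=\sum_{i\in A}\epsilon_i$. Separating the terms of $\kohnert_A$ according to whether they involve $x_1$ gives, for $k\geq1$,
  \[ x_1^k\,\kohnert_A=\key_{k\epsilon_1+\epsilon_A}+\key_{(k+1)\epsilon_1+\epsilon_{A'}} . \]
  Since $f=(x_1+\cdots+x_n)\,x_1\kohnert_A-x_1^2\kohnert_A$, the Pieri rule gives
  \[ \Omega_nf=s_{(2,2,1^{j-2})}+s_{(2,1^j)}+s_{(1^{j+2})}, \]
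  where the first term is absent if $j=1$. If $f$ is Demazure positive, then it is the sum of one character $\key_{\comp{a}}$ for each of these shapes $\sort(\comp{a})$.

  For the first shape, $x^{\comp{a}}$ is a monomial of $f$ with two exponents equal to $2$, which forces $a_1=2$. The leading coefficient of $f$ in $x_n$ is $x_1\kohnert_A$, so by Proposition~\ref{prop:operations}(b) the character of the second shape has $\comp{a}=2\epsilon_1+\epsilon_{A'}+\epsilon_n$. These characters are divisible by $x_1^2$, and the character of the third shape has only squarefree monomials. But for $u\in A$, the monomial $x_1x_u\prod_{i\in A}x_i$ of $f$ is neither squarefree nor divisible by $x_1^2$.
\end{proof}

\begin{lemma}
  If $D=A|B$ has two columns and $\kohnert_D$ is Demazure positive, then every obstruction of $D$ is idle.
  \label{lem:two}
\end{lemma}

\begin{proof}
  Take a counterexample with the smallest sum of row indices, and let $z$ be the leftmost cell in its highest row $n$. By Proposition~\ref{prop:operations}, the diagrams $D-z$ and $D^\dn$ have only idle obstructions, and so does $D^\flat$ if $D$ is droppable. By Theorem~\ref{thm:main}, row $1$ is not empty. If $1\in A\cap B$, then the obstructions of $D$ are idle because those of $D^\dn$ are. Two cases remain.

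  \textsc{Case} ($1\in B\setminus A$): Here $A\neq\varnothing$ and $B\neq\{1\}$. Deleting $z$ must destroy one of these two properties, since otherwise a non-idle obstruction with lower cell in row $1$ remains. Suppose $A=\{n\}$. By Lemma~\ref{lem:tops}, $z$ never reaches row $1$, so $\kohnert_D$ has degree $1$ in $x_1$. But $z$ can be lowered to row $\max B$, producing an exponent $2$, contrary to Proposition~\ref{prop:operations}(d). Therefore $B=\{1,n\}$ and $A\subseteq\{2,\ldots,n-1\}$. The left column can make any of its moves before the right column moves, so $\kohnert_D=x_1(x_2+\cdots+x_n)\kohnert_A$. This contradicts Lemma~\ref{lem:product}.

  \textsc{Case} ($1\in A\setminus B$): The obstructions of $D$ survive in $D^\dn$, where they are idle. So for some $k\geq2$ we have $B=\{2,\ldots,k\}$, $[k-1]\subseteq A$, $k\notin A$ and $\max A>k$. The diagram $D$ is droppable. If $k\geq3$, then $D^\flat$ has the same form with $k-1$ in place of $k$, and so has a non-idle obstruction. Thus $B=\{2\}$. If $|A|\geq3$, then $D-z$ has a non-idle obstruction. Thus $A=\{1,n\}$ with $n\geq3$, and $\kohnert_D=x_1(x_2+\cdots+x_n)(x_1+x_2)$. This again contradicts Lemma~\ref{lem:product}.
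\end{proof}

\begin{theorem}
  For any diagram $D$, the following are equivalent:
  \begin{enumerate}
  \item every column subdiagram of $D$ has a Demazure positive Kohnert polynomial;
  \item every column subdiagram of $D$ with two columns has a Demazure positive Kohnert polynomial;
  \item every obstruction of $D$ is idle.
  \end{enumerate}
  In this case, $\kohnert_D$ is the Kohnert polynomial of a southwest diagram obtained by rearranging the columns of $D$.
  \label{thm:hereditary}
\end{theorem}

\begin{proof}
  The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Lemma~\ref{lem:two}. Condition (3) passes to column subdiagrams, so by Theorem~\ref{thm:assaf} it remains to deduce the last statement from (3).

  Suppose column $c$ contains the lower cell of an obstruction, so that $D_c=[k]$ for some $k$. A column left of $c$ that forms an obstruction with column $c$ contains $[k-1]$. One that does not either contains $[k]$ or equals $[j]$ for some $j<k$. In every case, no cell of that column in rows $1,\ldots,k$ ever has an empty position below it. So column $c$ neither moves nor prevents a move, and transferring it to the far left does not change $\kohnert_D$. Transfer all such columns. The other columns have no obstruction among themselves, and a column of the form $[k]$ cannot contain the upper cell of an obstruction. The rearranged diagram is therefore southwest.
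\end{proof}

The crystal operators detect even the idle obstructions.

\begin{corollary}
  A diagram $D$ is southwest if and only if every column subdiagram of $D$ carries a Demazure crystal. It suffices to check the subdiagrams with two columns.
  \label{cor:hereditary-crystal}
\end{corollary}

\begin{proof}
  Column subdiagrams of a southwest diagram are southwest, so Theorem~\ref{thm:assaf} gives one direction. Conversely, suppose $A|B$ has an obstruction and carries a Demazure crystal. By Lemma~\ref{lem:two}, for some $k$ we have $B=[k]$, $k\notin A$ and $\max A>k$. Bring the lowest cell of $A$ above row $k$ down to row $k+1$, and call the result $T$. Then $\Ke_k(T)\neq0$ and $\wt(T)_k=\wt(T)_{k+1}=1$. By Kashiwara's string property \cite{Kas93}, a Demazure crystal containing an element with nonzero $k$th raising operator contains the entire $k$-string through that element. So $\KD(A|B)$ contains a diagram of weight $\wt(T)-\epsilon_k+\epsilon_{k+1}$, whose row $k$ is empty. This is impossible, since column $B$ never moves.
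\end{proof}

\subsection{Vexillary diagrams and locks}

A diagram is \newword{vexillary} if its rows, regarded as sets of columns, form a chain under inclusion. Assaf \cite[Theorem~6.3.4]{Ass22} proved that a southwest diagram has Kohnert polynomial equal to one Demazure character exactly when it is vexillary. By Theorem~\ref{thm:main}, the southwest condition moves from the hypothesis to the conclusion.

\begin{corollary}
  Let $D$ be a diagram whose first row is empty. Then $\kohnert_D$ is a Demazure character if and only if $D$ is both southwest and vexillary.
\end{corollary}

Finally, the \newword{lock polynomial} of $\comp{a}$ is the Kohnert polynomial of the right-justified diagram of weight $\comp{a}$. This diagram is southwest exactly when the nonzero parts of $\comp{a}$ weakly decrease, and Assaf and Searles \cite{AS22} showed that in this case the lock polynomial equals $\key_{\comp{a}}$. Theorem~\ref{thm:main} shows that, when $a_1=0$, these are the only Demazure positive locks.

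\begin{corollary}
  If $a_1=0$, then the lock polynomial of $\comp{a}$ is Demazure positive if and only if the nonzero parts of $\comp{a}$ weakly decrease.
\end{corollary}

\end{document}
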